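# The sample complexity of testing in the functional linear model with unknown eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to detect a given slope in the Gaussian functional linear model when the eigenfunctions of the covariance operator are unknown. The answer is an explicit formula, valid for each covariance operator and each slope with signal-to-noise ratio at most one. The spectrum splits into cells that the data cannot resolve, and only the total signal in each cell matters. A test built on functional principal components attains the formula up to a constant. No test does better by more than a logarithmic factor, and by more than a constant under a mild condition on the spectrum. No eigengap, smoothness or dimension restriction is required. In particular, unknown eigenfunctions can cost a polynomial factor beyond the $\sqrt n$-th principal component.

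*AMS subject classifications:* 62J05, 62G10, 60B20.
*Keywords:* functional linear regression, principal component analysis, minimax testing, instance optimality.

## 1. Introduction

In the functional linear model, a real response depends on a random curve through

$$Y=\langle X,\theta\rangle+\epsilon .\tag{1}$$

The curve $X$ is a centered element of a separable Hilbert space $\mathcal H$ with covariance operator $\Gamma$. The slope $\theta$ lies in $\mathcal H$, and the noise $\epsilon$ is independent of $X$ with variance $\sigma^2$. From $n$ independent copies of $(X,Y)$, we want to test

$$H_0:\ \theta=0\qquad\text{against}\qquad H_1:\ \theta\neq0 .$$

The usual procedures regress $Y$ on the leading empirical principal components of $X$ [5, 12]. Hilgert, Mas and Verzelen [7] showed that Fisher tests of this kind are minimax adaptive over ellipsoids defined in the eigenbasis of $\Gamma$. They treat projections of dimension at most $n^{1/4}/\log^4n$, and their lower bound already holds when the eigenfunctions are known. Their theory thus describes a regime in which estimating the eigenfunctions is free. It leaves open when this estimation has a price, and what the price is.

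Related work in high dimension does not answer these questions. The detection boundary is known for isotropic designs [9]. For mean testing, spectral regularizations of Hotelling's statistic have been optimized within parametric or smooth families, in asymptotic regimes [13, 14, 20]. Perturbation bounds [10] and lower bounds for invariant models [24] concern the estimation of the eigenfunctions themselves.

Our objective is to find the difficulty of the testing problem separately for each pair $(\Gamma,\theta)$, in the spirit of the local minimax results of [3, 22]. We fix the eigenvalues of $\Gamma$ and the coefficients of $\theta$, and ask for power whatever the eigenfunctions are. We prove that the required sample size is given by an explicit quantity $t^*$.

As an example, let $X$ be a Brownian motion and suppose that $Y$ is correlated only with the $k$-th principal component, with correlation $r$. If the eigenfunctions are known, about $r^{-2}$ observations suffice. If they are not, the optimal sample size is of order

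$$\max\left\{r^{-2},\ (k/r^2)^{2/3},\ (k^2/r^2)^{2/5}\right\}.$$

To our knowledge, the general formula and these rates are new.

Section 2 sets up the problem and Section 3 defines the tests. The main results are in Section 4, and their limits are discussed in Section 5. Section 6 contains the main proofs. They rely on three random matrix lemmas, proved in Section 7.

## 2. Preliminaries

### 2.1. Notations

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\mathrm{TV}$ for total variation distance. For an interval, $|I|$ is its length. The constants $c,C$ may change from line to line and are universal unless stated otherwise.

### 2.2. Karhunen–Loève expansion

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $\Gamma$, finite or infinite in number, and let $V_j$ be the eigenfunctions. The correlation between $Y$ and the $j$-th principal component is

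$$r_j=\sqrt{\lambda_j}\,\langle\theta,V_j\rangle/\sqrt{\operatorname{Var}Y}.$$

Two assumptions are in force throughout.

**A.1** $X$ and $\epsilon$ are Gaussian.

**A.2** $0<\|\Gamma^{1/2}\theta\|\le\sigma$, that is, $0<\sum_jr_j^2\le1/2$.

Rescaling the response, we take $\operatorname{Var}Y=1$. The vector of responses and the Gram matrix $G=(\langle X_i,X_{i'}\rangle/n)_{i,i'\le n}$ are then

$$\mathbf Y=\sum_jr_jz_j+\sigma e,\qquad G=\frac1n\sum_j\lambda_jz_jz_j^\top ,\tag{2}$$

where $e,z_1,z_2,\dots$ are independent standard Gaussian vectors in $\mathbb R^n$. The eigenvectors of $G$ with positive eigenvalues are the normalized empirical principal component scores.

### 2.3. Sample complexity

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. A test has level $\alpha$ if it rejects with probability at most $\alpha$ under $\theta=0$, for every covariance operator and every noise variance.

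**Definition 2.1.** The sample complexity $n^*=n^*_{\alpha,\beta}(\Gamma,\theta,\sigma)$ is the smallest sample size at which some level-$\alpha$ test has power at least $1-\beta$ at $(U\Gamma U^*,U\theta,\sigma)$ for every orthogonal operator $U$ of $\mathcal H$.

The test may depend on $(\lambda_j,r_j)_j$. Hence $n^*$ isolates the cost of not knowing $(V_j)$.

## 3. Spectral tests

### 3.1. Definition

For a real function $\psi$ on $[0,\infty)$, set

$$A=\psi(G)-\frac{\operatorname{tr}\psi(G)}nI_n,\qquad \phi_\psi=\frac{n\,\mathbf Y^\top A\mathbf Y}{|\mathbf Y|^2\,\|A\|_F},$$

with $\phi_\psi=0$ if $A=0$. When $\psi(G)$ projects on the first $k$ eigenvectors of $G$, the statistic $\phi_\psi$ is an increasing function of the Fisher statistic of [7].

**Definition 3.1.** The test $T_{\psi,n,L}$ uses $L$ independent batches of size $n$. It rejects $H_0$ if $\phi_\psi\ge100$ in at least $L/2000$ batches.

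We make no attempt to optimize numerical constants.

### 3.2. Size

**Proposition 3.2.** For all $\psi$, $n$ and $L$, the size of $T_{\psi,n,L}$ is at most $e^{-cL}$.

## 4. Power and optimality

### 4.1. Resolution cells

A dyadic interval is a set $[k2^i,(k+1)2^i)$ with integers $k\ge0$ and $i\in\mathbb Z$. For such an interval $I$, put

$$N(I)=\sum_l\frac{\lambda_l^2}{|I|^2+\operatorname{dist}(\lambda_l,I)^2},\qquad c(I)=\sum_{j:\,\lambda_j\in I}c_j,\qquad c_j=\lambda_jr_j^2 .$$

**Definition 4.1.** For $t\ge1$, the *cells at level $t$* are the maximal dyadic intervals with $N(I)>t$. Set

$$S(t)^2=t\sum_{I\text{ cell at level }t}\left(\frac{c(I)}{|I|}\right)^2,\qquad t^*=\inf\{t\ge1:\ S(t)\ge1\}.$$

The cells are disjoint and cover the positive eigenvalues. Only finitely many of them contain an eigenvalue, because in infinite rank $N([0,\ell))\to\infty$ as $\ell\to0$. The cells are refined as $t$ grows. By Cauchy–Schwarz, $S(t)^2/t$ is therefore nondecreasing, so $S$ is increasing and $t^*$ is finite.

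**Remark 4.1.** One may read $N(I)$ as the sample size needed to distinguish directions whose eigenvalues lie in $I$. Its complex version,

$$N(w)=\sum_l\frac{\lambda_l^2}{|\lambda_l-w|^2},\qquad \operatorname{Im}w>0,$$

is classical. The curve $N(w)=n$ describes the support of the limiting sample spectrum [4, 21] and enters the limiting eigenvector overlaps [11].

### 4.2. Power

**Theorem 4.2.** Under A.1–2, there exist $n\le Ct^*$ and a function $\psi$, depending only on $(\lambda_j,r_j^2)_j$, such that $T_{\psi,n,L}$ has type II error at most $e^{-cL}$ for every $L$. Consequently,

$$n^*\le C\,t^*\log\frac2{\alpha\beta}.$$

### 4.3. Lower bound

Let $M_j(\rho)=\#\{l:|\lambda_l-\lambda_j|\le\rho\}$. Let $\kappa\in[1,\infty]$ be the smallest constant such that, for all $j$ and all $0<\rho_0<\lambda_j/2$,

$$\int_{\rho_0}^{\lambda_j/2}\frac{M_j(\rho)}{\rho^3}\,d\rho\ \le\ \kappa\max_{\rho_0\le\rho\le\lambda_j/2}\frac{M_j(\rho)}{\rho^2}.\tag{3}$$

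**Theorem 4.3.** Under A.1–2, for every covariance operator and every slope,

$$n^*\ \ge\ \frac{c(\alpha,\beta)\,t^*}{\min\{\kappa,\ \log(et^*)\}} .$$

Thus $n^*$ equals $t^*$ up to a logarithmic factor in all cases, and up to a constant when $\kappa$ is bounded.

**Remark 4.2.** The constant $\kappa$ is finite if $M_j(\rho')\le C(\rho'/\rho)^bM_j(\rho)$ for some $b<2$, all $j$ and all $\rho\le\rho'\le\lambda_j/2$. This covers $\lambda_j=j^{-a}$, $\lambda_j=e^{-aj}$ and Brownian motion. If $\Gamma$ has $k$ distinct eigenvalues, with any multiplicities, then $\kappa\le k$.

**Remark 4.3.** For $d$ equal eigenvalues, the formula gives $t^*\asymp\sqrt d/\sum_jr_j^2$. This is the dense detection rate of [9].

### 4.4. Polynomial decay

**Corollary 4.4.** Assume $\lambda_j\asymp j^{-a}$ and $\lambda_j-\lambda_{j+1}\asymp j^{-a-1}$ with $a>1$. Let $1\le s\le k$ and $0<r^2\le1/2$. Suppose that $r_j^2=r^2/s$ for $k<j\le k+s$, and $r_j=0$ otherwise. Then

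$$n^*\asymp\max\left\{\frac{\sqrt s}{r^2},\ \left(\frac k{r^2}\right)^{2/3},\ \left(\frac{k^a}{r^2}\right)^{2/(2a+1)}\right\},$$

with constants independent of $k$, $s$ and $r$.

**Remark 4.4.** For $s=k\le n$, the separation rate is $r^2\asymp\sqrt k/n$. This is the rate of [7], here without their restriction on $k$.

For $s=1$ and $\sqrt n\le k\le n$, the rate is $k/n^{3/2}$. With known eigenfunctions, $k$ correlation tests detect a signal on any one of the first $k$ components at the rate $(\log k)/n$. So minimax rates computed in a known eigenbasis can be wrong by a power of $n$ for classes that contain sparse slopes.

## 5. Discussion

The results describe what the data reveal about the slope. Up to the stated factors, the distribution of the signal inside a cell is irrelevant, while different cells combine as in a weighted chi-square test [8]. The same formula covers isolated eigenvalues, clusters, and the part of the spectrum beyond the $n$-th eigenvalue.

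Three limits should be noted.

- The optimal filter $\psi$ depends on $(\lambda_j,r_j^2)_j$, so the test is a benchmark and is not fully data-driven. Since its errors decay exponentially in $L$, a Bonferroni correction handles $M$ candidate configurations at the cost of a factor $\log(2M)$ in the sample size.
- We do not know whether the logarithm in Theorem 4.3 is needed when $\kappa=\infty$.
- The proofs use the Gaussian design in an essential way.

## 6. Main proofs

### 6.1. Additional notations and three lemmas

Let

$$\mathrm{df}(x)=\sum_l\min(1,\lambda_l^2/x^2),\qquad\text{so that}\qquad \mathrm{df}(\ell)\le N([0,\ell))\le2\,\mathrm{df}(\ell).$$

For an integer $D$, let $\mathcal O_D$ consist of the matrix $\sum_{j\le D}\lambda_jz_jz_j^\top$ and the vectors $(z_j)_{j>D}$. In finite rank, $D$ is the rank. Note that $G$ is a function of $\mathcal O_D$.

The first lemma removes the signal carried by small eigenvalues.

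**Lemma 6.1.** For each $\delta\in(0,1)$ there are $C_1\ge36$ and $C_2$, depending only on $\delta$, with the following property. Let $\mu$ solve $\mathrm{df}(\mu)=C_1n$ if $\operatorname{rank}\Gamma>C_1n$, and let $\mu=0$ otherwise. Call $j$ *small* if $\lambda_j<\mu$ and *large* otherwise. Put

$$\mathbf Y'=\sum_{j\text{ large}}r_jz_j+\sigma'e,\qquad \sigma'^2=1-\sum_{j\text{ large}}r_j^2 .$$

Then

$$\limsup_{D}\mathrm{TV}\big((\mathcal O_D,\mathbf Y),(\mathcal O_D,\mathbf Y')\big)\le\delta+C_2\sqrt n\sum_{j\text{ small}}\frac{c_j}\mu .$$

The second lemma removes the signal carried by clusters.

**Lemma 6.2.** For each $C_3$ there is $K_1(C_3)$ with the following property. Consider disjoint index sets $B\subset\{1,\dots,D\}$, of sizes $d_B$ with $\sum_Bd_B\le C_3n$. Suppose that, for some $x_B,\rho_B>0$,

$$\max_{l\in B}|\lambda_l-x_B|\le8\rho_B\le x_B/2,\qquad d_B\ge K_1n\rho_B^2/x_B^2 .$$

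Let $\mathbf Y'=\sum_B\sum_{l\in B}\tilde r_lz_l+\sigma'e$ with $\sigma'^2\ge1/2$, and let $E_B=\sum_{l\in B}\tilde r_l^2$. If $n^2\sum_BE_B^2/d_B\le c(\delta,C_3)$, then

$$\mathrm{TV}\big((\mathcal O_D,\mathbf Y'),(\mathcal O_D,\sigma'e)\big)\le\delta .$$

For the third lemma, let $\operatorname{Im}\zeta>0$ and $R=(G-\zeta)^{-1}$. Let $R_l$ be the same resolvent with the $l$-th term of $G$ removed. Define

$$m=\frac{\operatorname{tr}R}n,\qquad \bar m=\mathbb Em,\qquad q_l=\frac{z_l^\top R_lz_l}n,\qquad g_l=\frac{z_l^\top Rz_l}n=\frac{q_l}{1+\lambda_lq_l}.$$

**Lemma 6.3.** There is a universal $K_0$ with the following property. Let $w=x+i\eta$ with $\eta>0$, $N(w)\le n/K_0$ and $|w|^2\le n\eta^2/K_0$. Then there is a deterministic $\zeta$ with $3\eta/4\le\operatorname{Im}\zeta\le\eta$ such that $\bar m=-1/w$ and, for all $l$,

$$\mathbb E|m-\bar m|^2+\mathbb E|q_l-\bar m|^2\le\frac C{n|w|^2}.$$

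### 6.2. Proof of Proposition 3.2

Under $H_0$, the vector $u=\mathbf Y/|\mathbf Y|$ is uniform on the sphere and independent of $G$. Since $\operatorname{tr}A=0$,

$$\mathbb E[(u^\top Au)^2\mid G]=\frac{2\|A\|_F^2}{n(n+2)} .$$

Hence $\mathbb E\phi_\psi^2\le2$ and $\mathbb P(\phi_\psi\ge100)\le2\cdot10^{-4}$. Hoeffding's inequality concludes. ∎

### 6.3. Proof of Theorem 4.2

By Hoeffding's inequality, it suffices to find $n\le Ct^*$ and $\psi$ with $\mathbb P(\phi_\psi\ge100)\ge10^{-3}$. We first reduce this to a bound on diagonal terms.

**Lemma 6.4.** Let the response be $\sum_j\tilde r_jz_j+\tilde\sigma e$, with $\sum_j\tilde r_j^2+\tilde\sigma^2=1$. Put

$$\Delta=\sum_j\tilde r_j^2\,z_j^\top Az_j+\tilde\sigma^2e^\top Ae .$$

If $\mathbb P(\Delta>10^6\|A\|_F)\ge1/2$, then $\mathbb P(\phi_\psi\ge100)\ge1.4\cdot10^{-3}$.

*Proof.* Condition on the vectors $e,z_1,z_2,\dots$ up to their signs. This fixes $A$ and $\Delta$, and $\xi=\mathbf Y^\top A\mathbf Y-\Delta$ becomes a centered Rademacher chaos of order two. Bonami's inequality [17] gives $\mathbb E\xi^4\le81(\mathbb E\xi^2)^2$. If $\xi\not\equiv0$, the Cauchy–Schwarz and Hölder inequalities yield

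$$\mathbb P(\xi\ge0)\ge\frac{(\mathbb E|\xi|)^2}{4\,\mathbb E\xi^2}\ge\frac1{324}.$$

Finally, $\mathbb P(|\mathbf Y|^2>10^4n)\le10^{-4}$ and $1/648-10^{-4}>1.4\cdot10^{-3}$. ∎

Set $t=2t^*$, so that $S(t)\ge1$. Let $n_1=\lceil8Kt\rceil$, where $K\ge K_0$ is a large universal constant. Apply Lemma 6.1 with sample size $n_1$ and $\delta=2\cdot10^{-4}$. Let $\mu_*=\mu$ if $\mu>0$, and let $\mu_*$ be the smallest eigenvalue otherwise. Define

$$\mathcal E=\sum_j\frac{c_j}{\lambda_j+\mu_*},\qquad c_0=\min\{1/4,\ 10^{-4}/C_2\}.$$

**Case 1: $\sqrt{n_1}\,\mathcal E\ge c_0$.** We have $N(i\mu_*)\le\mathrm{df}(\mu_*)\le C_1n_1$. So Lemma 6.3 applies to $w=i\mu_*$ for any $n\ge K_0C_1n_1$. Take

$$\psi(u)=\operatorname{Re}\frac{1+i}{u-\zeta},\qquad\text{so that}\qquad\|A\|_F\le\frac{3\sqrt n}{\mu_*}.$$

Let $g_j^0=\bar m/(1+\lambda_j\bar m)=1/(\lambda_j-w)$, and recall that $\bar m=i/\mu_*$. On the event $|q_j-\bar m|\le1/(2\mu_*)$,

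$$|1+\lambda_jq_j|\ge\tfrac12|1+\lambda_j\bar m|\ge\tfrac12,\qquad\text{hence}\qquad|g_j-g_j^0|\le2|q_j-\bar m| .$$

The complementary event has probability at most $C/n$, and $|g_j|+|g_j^0|\le C(1+|z_j|^2/n)/\mu_*$ always holds. Therefore $\mathbb E|g_j-g_j^0|\le C/(\sqrt n\mu_*)$. The same bound holds for $\mathbb E\big|m|z_j|^2/n-\bar m\big|$.

Now $z_j^\top Az_j=\operatorname{Re}[(1+i)(ng_j-m|z_j|^2)]$, and

$$\operatorname{Re}[(1+i)(g_j^0-\bar m)]=\frac{\lambda_j(\lambda_j+\mu_*)}{\mu_*(\lambda_j^2+\mu_*^2)}\ge\frac{\lambda_j}{\mu_*(\lambda_j+\mu_*)} .$$

Also $\mathbb E|e^\top Ae|\le C\sqrt n/\mu_*$. By Markov's inequality, with probability at least $1/2$,

$$\Delta\ge(n\mathcal E-C\sqrt n)/\mu_* .$$

If $n$ is a large enough constant multiple of $n_1$, this exceeds $10^6\|A\|_F$, and Lemma 6.4 concludes.

**Case 2: $\sqrt{n_1}\,\mathcal E<c_0$.** Take $n=n_1$. By Lemma 6.1, replacing $\mathbf Y$ with $\mathbf Y'$ changes probabilities by at most $\delta+2C_2c_0\le4\cdot10^{-4}$. It therefore suffices to check the hypothesis of Lemma 6.4 for $\mathbf Y'$. Note that

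$$\sum_{j\text{ large}}r_j^2\le2\mathcal E\le1/\sqrt n .\tag{4}$$

We first discard the bottom cell. If $\mu>0$, the dyadic length $\ell'\in[\mu,2\mu)$ satisfies $N([0,\ell'))\ge C_1n/4>t$. So all small eigenvalues lie in one level-$t$ cell $[0,\ell)$ with $\ell\ge\mu$. Whether or not $\mu>0$, a cell $[0,\ell)$ that contains an eigenvalue has $\ell\ge\mu_*$. It contributes at most $4t\mathcal E^2\le1/2$ to $S(t)^2$.

Let $\mathcal I$ be the set of the other cells that contain an eigenvalue. Then

$$\sum_{I\in\mathcal I}\frac{c(I)^2}{|I|^2}\ge\frac1{2t}.\tag{5}$$

Fix $I=[x,x+\eta)\in\mathcal I$, so that $x\ge\eta$, and put $w=x+i\eta$. The dyadic parent $I'$ of $I$ has $N(I')\le t$. It follows that $N(w)\le4t$. Since $I$ contains an eigenvalue, it also follows that $|w|^2\le2x^2\le8t\eta^2$.

Lemma 6.3 thus provides a point $\zeta$. With $y=\operatorname{Im}\zeta$ and $h=\operatorname{Im}\bar m=\eta/|w|^2$, define

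$$\psi_I(u)=\frac{y^2}{|u-\zeta|^2}\in[0,1].$$

Then $\psi_I(G)=y\operatorname{Im}R$, so

$$\mathbb E\operatorname{tr}\psi_I(G)=nyh\le d_I:=n\eta^2/x^2 .$$

Call an index $j$ with $\lambda_j\in I$ *good* if $|q_j-\bar m|\le h/4$. This fails with probability at most $C/(n|w|^2h^2)\le C/K$. For a good index,

$$|1+\lambda_jq_j|\le\frac{|\lambda_j-w|}{|w|}+\frac{\lambda_jh}4\le\frac{2\eta}{|w|},$$

and therefore

$$z_j^\top\psi_I(G)z_j=\frac{ny\operatorname{Im}q_j}{|1+\lambda_jq_j|^2}\ge\frac n8 .$$

Let $E_I=\sum_{\lambda_j\in I}r_j^2$ and set

$$\psi=\Big(\sum_{I\in\mathcal I}\frac{E_I^2}{d_I^2}\,\psi_I^2\Big)^{1/2},\qquad Q=\sum_{I\in\mathcal I}\frac{E_I^2}{d_I}.$$

Since $\psi_I^2\le\psi_I$, we have $\mathbb E\|\psi(G)\|_F^2\le Q$. Since $c(I)\le2xE_I$, inequality (5) gives $n^2Q\ge n/(8t)\ge K$.

For $K$ large, each of the following events has probability at least $0.9$, by Markov's inequality.

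1. $\|A\|_F\le\|\psi(G)\|_F\le\sqrt{10Q}$.
2. $\sum_{j\text{ large}}r_j^2z_j^\top\psi(G)z_j\ge nQ/16$. Here we use $\psi\ge(E_I/d_I)\psi_I$. The weights $r_j^2E_I/d_I$ sum to $Q$, and the good indices carry at least half of this sum.
3. $n^{-1}\operatorname{tr}\psi(G)\sum_{j\text{ large}}r_j^2|z_j|^2\le10\|\psi(G)\|_F$. Here we use (4) and $\operatorname{tr}\psi(G)\le\sqrt n\|\psi(G)\|_F$.
4. $|e^\top Ae|\le5\|A\|_F$.

On their intersection, $\Delta\ge nQ/16-15\sqrt{10Q}$. As $n\sqrt Q\ge\sqrt K$, this exceeds $10^6\|A\|_F$ when $K$ is large. ∎

### 6.4. Proof of Theorem 4.3

Let $\delta=(1-\alpha-\beta)/4$ and $\kappa_*=\min\{\kappa,\log(et^*)\}$. Take $C_1$, $C_2$, $\mu$ and $\mathbf Y'$ from Lemma 6.1. Put $C_3=4C_1$ and $K=\max\{K_1(C_3),1024\,C_1\}$.

Suppose that $n\le c\,t^*/\kappa_*$, with $c=c(\alpha,\beta)$ small. Set $t=t^*/2$. Then $t\ge1$, $S(t)<1$, and $t/(n\kappa_*)$ is as large as we need. All cells below are at level $t$.

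**Step 1: reduction.** Let $U$ be a Haar-distributed orthogonal map of $\operatorname{span}(V_1,\dots,V_D)$, extended by the identity. Average over $U$ both the alternatives $(U\Gamma U^*,U\theta,\sigma)$ and the null parameters $(U\Gamma U^*,0,\sigma')$. Under the two mixtures, the curves have the same conditional law given $\mathcal O_D$ and the response. So any admissible test in Definition 2.1 forces

$$1-\alpha-\beta\le\mathrm{TV}\big((\mathcal O_D,\mathbf Y),(\mathcal O_D,\sigma'e)\big)\quad\text{for all }D .$$

We show that the upper limit of the right-hand side is at most $3\delta$.

**Step 2: small eigenvalues.** A dyadic interval of length $\ell\ge2\mu$ that contains a small eigenvalue equals $[0,\ell)$. It satisfies $N([0,\ell))\le2C_1n\le t$, so it is not a cell.

The cells containing small eigenvalues therefore have length below $2\mu$ and lie in $[0,3\mu)$. Their squared lengths sum to at most $6\mu^2$. By Cauchy–Schwarz,

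$$\sum_{j\text{ small}}\frac{c_j}\mu\le\sqrt{\frac6t}\,S(t).$$

Lemma 6.1 now allows us to replace $\mathbf Y$ with $\mathbf Y'$ at a cost of $2\delta$.

**Step 3: each large eigenvalue lies in a cluster.** Let $j$ be large and let $I$ be its cell. Then $\mathrm{df}(\lambda_j)\le C_1n$, so $M_j(\lambda_j/2)\le4C_1n$. The inequality $N(I)>t$ gives

$$\frac t3\le\sum_l\frac{\lambda_l^2}{|I|^2+(\lambda_l-\lambda_j)^2}.$$

The terms with $|\lambda_l-\lambda_j|>\lambda_j/2$ sum to at most $9\,\mathrm{df}(\lambda_j)$. The others sum to at most

$$\frac94\lambda_j^2\left[\frac{4M_j(\lambda_j/2)}{\lambda_j^2}+2\int_{|I|}^{\lambda_j/2}\frac{M_j(\rho)}{\rho^3}\,d\rho\right],$$

where the integral is zero if $|I|\ge\lambda_j/2$. For $t\ge270\,C_1n$, we deduce that $|I|<\lambda_j/2$ and

$$\lambda_j^2\int_{|I|}^{\lambda_j/2}\frac{M_j(\rho)}{\rho^3}\,d\rho\ge\frac t{27}.$$

The parent of $I$ has $N\le t$, so $|I|\ge\lambda_j/(2\sqrt t)$. Hence (3) holds at $\rho_0=|I|$ with $\kappa_*$ in place of $\kappa$. As $t\ge27K\kappa_*n$, there is $\rho_j\in[|I|,\lambda_j/2]$ with

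$$M_j(\rho_j)\ge Kn\rho_j^2/\lambda_j^2 .\tag{6}$$

Since $M_j(\rho_j)\le4C_1n$, this forces $\rho_j\le\lambda_j/16$.

**Step 4: disjoint blocks.** Go through the large indices, which are finite in number, in decreasing order of $\rho_j$. Keep $j$ unless

$$|\lambda_j-\lambda_i|\le8\rho_i-6\rho_j$$

for some index $i$ already kept. In that case, attach $j$ to one such $i$.

The intervals $J_i=[\lambda_i-\rho_i,\lambda_i+\rho_i]$ of the kept indices are disjoint. Let $B_i$ consist of all indices with eigenvalue in $J_i$, together with the large indices attached to $i$ whose eigenvalues lie in no kept interval. These blocks are disjoint and cover the large indices. They contain at most $4C_1n$ indices in total, because their eigenvalues are at least $\mu/2$. By (6), they satisfy the hypotheses of Lemma 6.2 with center $\lambda_i$ and radius $\rho_i$.

We claim that every large $j\in B_i$ has $\rho_j\le2\rho_i$. This is clear if $j$ is attached to $i$. Suppose instead that $\lambda_j\in J_i$ and $\rho_j>2\rho_i$. Then $j$ was examined before $i$. It was not kept, by disjointness, so it is attached to some $i'$. But then

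$$|\lambda_i-\lambda_{i'}|\le\rho_i+8\rho_{i'}-6\rho_j\le8\rho_{i'}-6\rho_i ,$$

and $i$ would not have been kept.

The cells of the large indices in $B_i$ thus have length at most $2\rho_i$ and lie within $10\rho_i$ of $\lambda_i$. Their squared lengths sum to at most $40\rho_i^2$. Write $c_i(I)$ for the sum of $c_j$ over large $j\in B_i$ with $\lambda_j\in I$. By (6) and Cauchy–Schwarz,

$$\frac{E_{B_i}^2}{d_{B_i}}\le\frac{4\big(\sum_Ic_i(I)\big)^2}{Kn\rho_i^2}\le\frac{160}{Kn}\sum_I\frac{c_i(I)^2}{|I|^2}.$$

Summing over $i$ gives

$$n^2\sum_i\frac{E_{B_i}^2}{d_{B_i}}\le\frac{160\,n\,S(t)^2}{Kt},$$

which is as small as we need. Lemma 6.2 replaces $\mathbf Y'$ with $\sigma'e$ at a cost of $\delta$. The total is $3\delta<1-\alpha-\beta$, so $n<n^*$. ∎

### 6.5. Proof of Corollary 4.4

For $\rho\le\lambda_j/2$ we have $M_j(\rho)\asymp1+j\rho/\lambda_j$, so $\kappa$ is bounded. For a dyadic interval $I\ni\lambda_j$ with $u=|I|/\lambda_j$, summing over $l$ gives

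$$N(I)\asymp u^{-2}+j/u\quad(u\le1),\qquad N(I)\asymp ju^{-1/a}\quad(1\le u\lesssim j^a).$$

The cells that meet the support of the signal therefore have length of order $u\lambda_k$, where now

$$u=\max\{t^{-1/2},\ k/t,\ (k/t)^a\}.$$

Let $v=\min(s,1+ku)$. Each of these cells contains $O(v)$ signal indices, and there are $O(s/v)$ of them. The squared counts thus sum to order $sv$, and

$$S(t)\asymp\frac{r^2}u\sqrt{\frac{tv}s}\asymp r^2\min\left\{\frac t{\sqrt s},\ \frac{t^{3/2}}k,\ \frac{t^{a+1/2}}{k^a}\right\}.$$

Solving $S(t)\asymp1$ and applying Theorems 4.2 and 4.3 gives the result. ∎

## 7. Arguments based on random matrix theory

### 7.1. Proof of Lemma 6.3

The function $\bar m$ is the Stieltjes transform of a probability measure with finite mean $a$ and finite variance $v$. By [15], the function $F(\zeta)=-1/\bar m(\zeta)$ is analytic in the upper half-plane and satisfies

$$\operatorname{Im}F(\zeta)\ge\operatorname{Im}\zeta,\qquad|F(\zeta)-\zeta+a|\le v/\operatorname{Im}\zeta .\tag{7}$$

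**A self-improving bound.** Suppose that $w=F(\zeta)$ satisfies the hypotheses of the lemma, and that $y=\operatorname{Im}\zeta\ge3\eta/4$, where $\eta=\operatorname{Im}w$. We prove the variance bounds and the improved inequality $y\ge4\eta/5$.

With $h=\operatorname{Im}\bar m=\eta/|w|^2$, the hypotheses give

$$\frac h{ny}\le\frac2{n|w|^2},\qquad\frac1{n^2y^2}\le\frac2{K_0n|w|^2},\qquad\frac1{n|w|^2}\le\frac{h^2}{K_0}.\tag{8}$$

Let $a_l=\operatorname{Im}q_l/|q_l+1/\lambda_l|\le1$. The Sherman–Morrison formula gives

$$\|R-R_l\|_F=a_l/y,\qquad|\operatorname{tr}(R-R_l)|\le a_l/y .$$

Set $\mathcal A=\sum_l\mathbb Ea_l^2$. Rotation invariance gives $\mathbb ER=\bar mI_n$. By the Efron–Stein inequality in the independent vectors $z_l$,

$$\mathbb E\|R-\bar mI_n\|_F^2\le\frac{\mathcal A}{y^2},\qquad\mathbb E|m-\bar m|^2\le\frac{\mathcal A}{n^2y^2}.\tag{9}$$

Given $R_l$, the variable $q_l$ has mean $\operatorname{tr}R_l/n$ and variance $2\|R_l\|_F^2/n^2=2\operatorname{Im}\operatorname{tr}R_l/(n^2y)$. With (8) and (9), this yields

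$$\mathbb E|q_l-\bar m|^2\le\frac C{n|w|^2}+\frac{3\mathcal A}{n^2y^2}.\tag{10}$$

We also have the deterministic bound

$$a_l\le\frac{2(h+|q_l-\bar m|)}{|\bar m+1/\lambda_l|}=\frac{2\lambda_l|w|}{|\lambda_l-w|}\,(h+|q_l-\bar m|).$$

It follows from the triangle inequality when $|q_l-\bar m|\le\frac12|\bar m+1/\lambda_l|$, and from $a_l\le1$ otherwise. Since $|q_l|\le|z_l|^2/(ny)$, it shows that $\mathcal A$ is finite. Squaring, summing and using (8) and (10),

$$\mathcal A\le8N(w)|w|^2\Big(Ch^2+\frac{3\mathcal A}{n^2y^2}\Big)\le\frac{Cn\eta^2}{K_0|w|^2}+\frac{48}{K_0^2}\,\mathcal A .$$

For $K_0$ large, $\mathcal A\le Cn\eta^2/(K_0|w|^2)$. The variance bounds now follow from (9) and (10).

Finally, $\mathbb E\|R\|_F^2=nh/y$, so (9) gives

$$\frac hy-\frac1{|w|^2}\le\frac C{K_0|w|^2}.$$

Hence $\eta/y\le1+C/K_0\le5/4$.

**Continuity.** Now let $w=x+i\eta$ be the given point. Its hypotheses remain true at $x+is$ for all $s\ge\eta$. Consider the set of $s\ge\eta$ for which $F(\zeta)=x+is$ has a solution with $\operatorname{Im}\zeta\ge3s/4$.

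- It contains all large $s$. Indeed, by (7), the map $\zeta\mapsto x+is+\zeta-F(\zeta)$ then sends the closed unit disc centered at $x+a+is$ into itself, and so has a fixed point.
- It is closed, because (7) keeps the solutions bounded.
- It is open in $[\eta,\infty)$, by the improved inequality and the open mapping theorem.

So it contains $\eta$. ∎

### 7.2. Proof of Lemma 6.2

We use the following form of the Bakry–Émery theorem [1, 2]. The group $SO(d)$ with the Frobenius metric has Ricci curvature $(d-2)/4$. If $\mathrm{Ric}+\nabla^2\mathcal V\ge k>0$, then, under the probability measure proportional to $e^{-\mathcal V}$, every $b$-Lipschitz function $f$ satisfies

$$\mathbb Ee^{f-\mathbb Ef}\le e^{b^2/(2k)} .$$

This criterion was applied to matrix integrals at small coupling in [6].

Fix a block and drop its subscript. Let $Z$ be the $n\times d$ matrix of its vectors $z_l$, and let $\Lambda$ be the diagonal matrix of its eigenvalues. We reveal

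$$\tilde X=Z\Lambda^{1/2}U^\top,$$

where $U$ is Haar on $O(d)$, independently across blocks. We also reveal all $z_l$ outside the blocks. These variables determine $\mathcal O_D$. The signal of the block is $x^{-1/2}\tilde XUa_0$, where $a_0=\sqrt x\,\Lambda^{-1/2}\tilde r$ satisfies $|a_0|^2\le2E_B$.

Given $\tilde X$, the density of $U$ is proportional to $e^{-\mathcal V}$, where

$$\mathcal V(U)=\tfrac12\operatorname{tr}(S_0U\Lambda_0U^\top),\qquad S_0=\tilde X^\top\tilde X-nxI,\qquad\Lambda_0=\Lambda^{-1}-x^{-1}I .$$

We have $\|\Lambda_0\|\le16\rho/x^2$. By [23, Theorem 4.6.1], $\|Z^\top Z-nI\|\le C(\sqrt{nd}+d)$ with probability at least $1-2e^{-d}$. On this event, $\|S_0\|\le C(C_3)\,x\sqrt{nd}$.

Along a geodesic $Ue^{s\Omega}$, the second derivative of $\mathcal V$ is then bounded in absolute value by

$$2\|S_0\|\|\Lambda_0\|\|\Omega\|_F^2\le\frac{C(C_3)\,d}{\sqrt{K_1}}\,\|\Omega\|_F^2 .$$

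For $K_1$ large and $d\ge3$, the criterion holds with $k=d/24$ on each component of $O(d)$. On each component $Ua_0$ has mean zero, because the density is unchanged when two columns of $U$ change sign. Hence

$$\mathbb E[e^{\langle u,Ua_0\rangle}\mid\tilde X]\le e^{v_B|u|^2/2}\quad\text{for all }u,\tag{11}$$

with $v_B=48E_B/d$.

If $d\le2$, or if the bound on $\|S_0\|$ fails, then (11) holds with $v_B=2E_B$, because $Ua_0$ is symmetric and bounded. In all cases, $\mathbb E[d\,v_B^2]\le CE_B^2/d$.

Now concatenate the blocks. The signal is $Wa$, where $W$ collects the matrices $x_B^{-1/2}\tilde X_B$ and $a$ collects the vectors $U_Ba_{0,B}$. The latter are conditionally independent. Let $H=W^\top W$, and let $\mathsf V$ be diagonal with entry $v_B$ on block $B$.

Given the revealed variables, the chi-square divergence of $\mathbf Y'$ from $\sigma'e$ is $\mathbb E\exp(a^\top Ha'/\sigma'^2)-1$, where $a'$ is an independent copy of $a$. Apply (11) to $a'$, linearize the resulting square with a standard Gaussian vector $g$, and apply (11) to $a$. This gives

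$$\mathbb E\exp\Big(\frac{a^\top Ha'}{\sigma'^2}\Big)\le\mathbb E\exp\big(2|\mathsf V^{1/2}H\mathsf V^{1/2}g|^2\big)\le\exp\big(4\|H\|^2\|\mathsf V\|_F^2\big),$$

provided the last exponent is at most $1/2$.

With probability at least $1-\delta/2$, we have both

$$\|H\|\le C(\delta,C_3)\,n\qquad\text{and}\qquad\|\mathsf V\|_F^2\le C\delta^{-1}\sum_BE_B^2/d_B .$$

On this event, the conditional total variation distance is at most $\delta/2$ if $c(\delta,C_3)$ is small enough. ∎

### 7.3. Proof of Lemma 6.1

We first show that Wishart noise hides a rank-one term. The argument is a second moment computation, as for spiked models below the spectral threshold [18].

**Lemma 7.1.** Let $W_1,\dots,W_B$ be independent standard $n\times n$ Wishart matrices with $k=3n+3$ degrees of freedom. Let $z,e$ be standard Gaussian vectors, independent of each other and of the matrices. Put

$$H=(W_b+\gamma_bzz^\top)_{b\le B},\qquad \xi=rz+\sqrt{1-r^2}\,e,$$

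where $\gamma_b>0$ and $r^2\le1/2$. For each $\delta>0$ there are $\gamma_0\in(0,1]$ and $C(\delta)$ such that $|\gamma|\le\gamma_0$ implies

$$\mathrm{TV}(P_{H,\xi},P_H\otimes P_\xi)\le r^2\big(\delta+C(\delta)|\gamma|\sqrt n\big).$$

*Proof.* Let $Q$ be the law of $(W_b)_b$, and let $L_z$ be the density of $H$ given $z$ with respect to $Q$. We claim that

$$\mathbb E_Q[L_zL_{z'}]\le\exp\left(\frac{|\gamma|^2}{4n}\Big[\langle z,z'\rangle^2+\frac{|z|^2|z'|^2}n\Big]\right).\tag{12}$$

By independence, it suffices to treat one matrix $W$. Its density is proportional to $\det(W)^pe^{-\operatorname{tr}W/2}$ with $p=n+1$, and is log-concave. With $u=z/|z|$ and $a=\gamma|z|^2$, we have $L_z(W)=\ell(s(W))$, where

$$\ell(s)=e^{a/2}(1-a/s)_+^p,\qquad s(W)=\frac1{u^\top W^{-1}u}=\min_{u^\top b=1}b^\top Wb .$$

The function $\ell$ is nondecreasing and log-concave, and $s$ is concave. So $L_z$ is log-concave in $W$. By Prékopa's theorem that marginals preserve log-concavity [19], the function

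$$\varphi(\tau)=\mathbb E\,L_z(W+\tau\gamma z'z'^\top),\qquad\tau\ge0,$$

is log-concave. It satisfies $\varphi(0)=1$ and $\varphi(1)=\mathbb E_Q[L_zL_{z'}]$. Hence $\varphi(1)\le e^{\varphi'(0)}$.

By standard Wishart theory [16], $s(W)$ has the $\chi^2_{2p+2}$ law and is independent of the minimizer $b$. Moreover,

$$\mathbb Ebb^\top=uu^\top+\frac{I-uu^\top}{k-n}.$$

Since $\ell$ is the likelihood ratio of $s+a$ with respect to $s$,

$$\mathbb E\ell'(s)=\mathbb E\Big[\ell(s)\frac{pa}{s(s-a)}\Big]=\mathbb E\frac{pa}{(s+a)s}\le pa\,\mathbb Es^{-2}=\frac a{4n}.$$

As $s(W+M)\le s(W)+b^\top Mb$, we get $\varphi'(0)\le\gamma\,\mathbb E\ell'(s)\,\mathbb E\langle b,z'\rangle^2$. This proves (12).

Twice the total variation distance equals

$$\big\|\mathbb E[L_z-1\mid\xi]-\mathbb E[L_z-1]\big\|_{L^1(P_\xi\otimes Q)} .$$

We split $L_z-1$ according to whether $|z|^2$ exceeds $\Lambda n$, where $\Lambda\ge1$ will depend on $\delta$.

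*Large $|z|$.* Since $L_z$ is even in $z$, we may replace the law of $\xi$ given $z$ by the symmetric mixture of $\mathcal N(\pm rz,(1-r^2)I)$. The chi-square divergence of this mixture from $\mathcal N(0,(1-r^2)I)$ is $\cosh(r^2|z|^2/(1-r^2))-1$. Also, the latter law is within $Cr^2\sqrt n$ of $\mathcal N(0,I)$ in total variation. So the mixture is within $Cr^2(|z|^2+n)$ of $P_\xi$.

As $\|L_z-1\|_{L^1(Q)}\le2$, this part contributes at most

$$Cr^2\,\mathbb E\big[|z|^2\mathbf 1\{|z|^2>\Lambda n\}\big].$$

This is at most $\delta r^2$ for $\Lambda=\Lambda(\delta)$ large, uniformly in $n$.

*Small $|z|$.* Let $F(z)=(L_z-1)\mathbf 1\{|z|^2\le\Lambda n\}$, an even function with values in $L^2(Q)$. Let $F_i$ be its Hermite component of degree $i$, and let $\varrho=\min\{1,1/(|\gamma|\sqrt n)\}$. If $r^2>\varrho$, the lemma is trivial. Otherwise, since $F_1=0$,

$$\|\mathbb E[F\mid\xi]-\mathbb EF\|_2^2=\sum_{i\ge2}r^{2i}\|F_i\|^2\le\frac{r^4}{\varrho^2}\sum_{i\ge0}\varrho^i\|F_i\|^2=\frac{r^4}{\varrho^2}\,\mathbb E\langle F(z),F(z')\rangle ,$$

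where $z'=\varrho z+\sqrt{1-\varrho^2}\,g$ and $g$ is an independent standard Gaussian vector.

Put $v=|\gamma|^2\varrho^2n$, so that $|\gamma|^2\le v\le1$. When $|z|^2,|z'|^2\le\Lambda n$, the exponent in (12) is at most

$$\Lambda^2v+\tfrac12\Lambda|\gamma|^2\langle z/|z|,g\rangle^2 .$$

If $\Lambda\gamma_0^2\le1/2$, it follows that $\mathbb E\langle F(z),F(z')\rangle\le e^{2\Lambda^2v}-1\le C(\delta)v$. This part therefore contributes at most $C(\delta)r^2|\gamma|\sqrt n$. ∎

We can now prove Lemma 6.1. Assume $\mu>0$, since otherwise $\mathbf Y'=\mathbf Y$.

Split the indices into consecutive groups of size $9n$. Put $\nu_b=\min(\lambda_{9nb},\mu)$, with $\lambda_l=0$ beyond the rank. Then

$$9n\sum_b\nu_b^2\ge\sum_{l>9n}\min(\lambda_l,\mu)^2\ge(C_1-9)n\mu^2 .$$

Since $C_1\ge36$, we can select finitely many groups with $\nu_b>0$ and

$$\tau:=\sum_b\nu_b^2\ge C_1\mu^2/20 .$$

Take $C_1\ge20/\gamma_0^2$, and take $D$ large enough to contain these groups.

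We move the terms $r_jz_j$, for small $j\le D$, into the noise one at a time. At the step for $j$, the response is

$$r_jz_j+\sum_{l\ne j}\tilde r_lz_l+\tilde\sigma e,\qquad\tilde\sigma^2\ge1/2 .$$

Consider a selected group, with $j$ removed if it belongs to it. The matrix with columns $\sqrt{\lambda_l}z_l$ can be written as $\sqrt{\nu_b}\,\Xi+\Xi'$, where $\Xi$ is standard Gaussian and $\Xi'$ is independent of $\Xi$. The contribution of the group to the response is this matrix times a fixed vector $v$.

The group has at least $9n-1\ge k+n+1$ columns. So we can choose, as a function of $\Xi'$, a $k$-dimensional subspace orthogonal to $v$ and to the rows of $\Xi'$. Let $P$ be the projector on it. Then $W_b=\Xi P\Xi^\top$ is a standard Wishart matrix independent of $(\Xi(I-P),\Xi')$. The group's Gram matrix equals $\nu_bW_b$ plus a function of this pair. Its contribution to the response is a function of this pair alone.

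Reveal these pairs, and all vectors $z_l$ with $l\neq j$ outside the selected groups. What remains of $\mathcal O_D$ is

$$\lambda_jz_jz_j^\top+\sum_b\nu_bW_b=\sum_b\nu_b\big(W_b+\gamma_bz_jz_j^\top\big),\qquad\gamma_b=\lambda_j\nu_b/\tau .$$

What remains of the response is $r_jz_j+\tilde\sigma e$. Lemma 7.1 applies with

$$|\gamma|=\frac{\lambda_j}{\sqrt\tau}\le\frac{\gamma_0\lambda_j}\mu,\qquad r^2=\frac{r_j^2}{r_j^2+\tilde\sigma^2}\le\min\{1/2,\,2r_j^2\}.$$

This step therefore costs at most $2r_j^2(\delta+C(\delta)\sqrt n\,\lambda_j/\mu)$. Summing over $j$ and using $\sum_jr_j^2\le1/2$ gives the stated bound.

Finally, moving all terms with $j>D$ into the noise costs at most $C(n\sum_{j>D}r_j^2)^{1/2}$, by Pinsker's inequality. This tends to zero as $D\to\infty$. ∎

## References

[1] Anderson, G., Guionnet, A. and Zeitouni, O. (2010). *An Introduction to Random Matrices*. Cambridge Univ. Press.

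[2] Bakry, D. and Émery, M. (1985). Diffusions hypercontractives. *Séminaire de Probabilités XIX*.

[3] Balakrishnan, S. and Wasserman, L. (2019). Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. *Ann. Statist.* 47.

[4] Biane, P. (1997). On the free convolution with a semi-circular distribution. *Indiana Univ. Math. J.* 46.

[5] Cardot, H., Ferraty, F., Mas, A. and Sarda, P. (2003). Testing hypotheses in the functional linear model. *Scand. J. Statist.* 30.

[6] Collins, B., Guionnet, A. and Maurel-Segala, E. (2009). Asymptotics of unitary and orthogonal matrix integrals. *Adv. Math.* 222.

[7] Hilgert, N., Mas, A. and Verzelen, N. (2013). Minimax adaptive tests for the functional linear model. *Ann. Statist.* 41, 838–869.

[8] Ingster, Yu. and Suslina, I. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer.

[9] Ingster, Yu., Tsybakov, A. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electron. J. Stat.* 4.

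[10] Jirak, M. and Wahl, M. (2023). Relative perturbation bounds with applications to empirical covariance operators. *Adv. Math.* 412.

[11] Ledoit, O. and Péché, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* 151.

[12] Lei, J. (2014). Adaptive global testing for functional linear models. *J. Amer. Statist. Assoc.* 109, 624–634.

[13] Li, H., Aue, A. and Paul, D. High-dimensional general linear hypothesis tests via non-linear spectral shrinkage. arXiv:1810.02043.

[14] Li, H., Aue, A., Paul, D., Peng, J. and Wang, P. An adaptable generalization of Hotelling's $T^2$ test in high dimension. arXiv:1609.08725.

[15] Maassen, H. (1992). Addition of freely independent random variables. *J. Funct. Anal.* 106.

[16] Muirhead, R. (1982). *Aspects of Multivariate Statistical Theory*. Wiley.

[17] O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge Univ. Press.

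[18] Onatski, A., Moreira, M. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. *Ann. Statist.* 41.

[19] Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.

[20] Robinson, B. and Latimer, V. Spectrally robust covariance shrinkage for Hotelling's $T^2$ in high dimensions. arXiv:2502.02006.

[21] Silverstein, J. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. *J. Multivariate Anal.* 54.

[22] Valiant, G. and Valiant, P. (2017). An automatic inequality prover and instance optimal identity testing. *SIAM J. Comput.* 46.

[23] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

[24] Wahl, M. Lower bounds for invariant statistical models with applications to principal component analysis. arXiv:2005.06869.
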